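\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof of weak approximation for homogeneous spaces with finite solvable stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite solvable group over a global field, of order prime to the characteristic and to the number of roots of unity in a Galois splitting field. Lucchini Arteche proved that finitely many local classes with values in $G$ always come from a global class which is cyclic at the other places and ramifies there only at suitably split ones. His proof rests on an existence theorem of Neukirch for simple modules. We give a short proof of the whole result, the case of simple modules included, from Chebotarev's theorem and Poitou--Tate duality. Weak approximation and the Hasse principle for the corresponding homogeneous spaces follow.

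{\bf Keywords:} homogeneous space, weak approximation, embedding problem.

{\bf MSC:} 11R34, 12F12, 14M17.
\end{abstract}

\section{Introduction}

Let $K$ be a global field and $G'$ a semisimple simply connected $K$-group. The rational points of a homogeneous space of $G'$ are expected to be governed by the Brauer--Manin obstruction. Over number fields this was proved by Borovoi \cite{Bor} for connected or abelian stabilizers, by Harpaz and Wittenberg \cite{HW} for finite supersolvable ones, and recently by Demeio \cite{Dem}, through a difficult fibration theorem, for all finite solvable ones. We are concerned with an earlier result, valid over every global field, in which there is no obstruction.

\begin{thm}[Lucchini Arteche \cite{LA}; a consequence of Theorem \ref{main}]\label{intro}
Let $G\subset G'$ be a finite solvable $K$-subgroup, split by a finite Galois extension $K'/K$. If the exponent of $G$ is prime to the characteristic and to the number of roots of unity in $K'$, then $V=G\backslash G'$ satisfies weak approximation.
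\end{thm}

The main theorem of \cite{LA}, which is Theorem \ref{main} below, is more precise. It produces a class in $H^1(K,G)$ with given localizations at finitely many places, and controls that class at every other place. The proof in \cite{LA} is a d\'evissage by twisting. It ends at simple modules, for which it quotes Neukirch's existence theorem (\cite[Theorem 1]{Neu}, \cite[9.3.3]{NSW}). One can also obtain Theorem \ref{intro} by applying the Main Theorem of \cite{Neu} to $G\rtimes\Gal(K'/K)$, but this relies on the same existence theorem. We use neither result, nor any lemma of \cite{LA}.

The difficulty is to make a class cyclic at the places where it has been allowed to ramify. Chebotarev's theorem does not do this directly, because the class depends on those places. The classical remedy is due to Shafarevich \cite{Sha}; see \cite[Theorem 13]{SW} and \cite[IX \S3]{NSW}. One works over a splitting field, at first with coefficients in $\mu_\ell$, and builds a sequence of classes recursively. The pigeonhole principle selects two of them, and their sum is controlled at all conjugates of the auxiliary primes by a computation with Hilbert symbols. One then passes to general coefficients and takes a corestriction.

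We keep only the idea of combining two classes by the pigeonhole principle, and apply it to the simple module itself, over $K$. For such a module, \emph{one} auxiliary place suffices to meet any local conditions, and its Frobenius can be prescribed in the fields cut out by classes already chosen (Lemma \ref{one}). A single application of this lemma to a maximal family of classes gives two classes whose average is cyclic (Proposition \ref{two}). No corestriction, change of coefficients or recursive sequence is needed, and no local pairing is ever computed. The induction on $G$ is then carried out with homomorphisms, which removes the twisting and the separate treatment of non-simple modules.

Several other ideas are borrowed. Working over $K$ with classes ramified at one auxiliary prime is the viewpoint of the doubling method for Galois representations of Khare, Larsen and Ramakrishna \cite{KLR}. Lemma \ref{one} is a variant of the auxiliary prime arguments used there; see especially \cite[\S5]{FKP}, and \cite{Luo} for a recent relative. The condition imposed at ramified places goes back to Scholz and Reichardt. The plan of the induction, which is to lift and then to correct, is that of \cite{Neu} and \cite{LA}, and we keep out roots of unity by extra local conditions as in \cite[\S3]{LA}.

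\medskip

Let us recall why Theorem \ref{intro} follows from the surjectivity of
\begin{equation}\label{surj}
H^1(K,G)\longrightarrow\prod_{v\in S}H^1(K_v,G)
\end{equation}
for all sufficiently large finite sets $S$. As in \cite{LA}, this uses two classical facts: $G'$ satisfies weak approximation, and a class in $H^1(K,G')$ which is trivial at all real places is trivial (see \cite[Chapters 6 and 7]{PR} for number fields, and \cite{Pra}, \cite{Har} for function fields). Over any field $k\supset K$, the fibres of the connecting map $\delta:V(k)\to H^1(k,G)$ are the $G'(k)$-orbits, and its image consists of the classes that die in $H^1(k,G')$ \cite[I.5.4]{Ser}. Let $p_v\in V(K_v)$ be given for $v\in S$. Since $V(K)\neq\emptyset$ we may enlarge $S$, and we assume that it contains the archimedean places. A preimage of $(\delta(p_v))$ under \eqref{surj} dies in $H^1(K,G')$, so it equals $\delta(p)$ for some $p\in V(K)$. Then $p_v=pg_v$ with $g_v\in G'(K_v)$. If $g\in G'(K)$ is close to the $g_v$, the point $pg$ is close to the $p_v$.

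Section \ref{prelim} treats simple modules and Section \ref{AF} proves the main theorem. Section \ref{PH}, which is not needed for that proof, derives the Hasse principle of \cite{LA}.

\paragraph*{Notation}
We fix a separable closure $\bar K$ and put $\Gamma_F=\Gal(\bar K/F)$ and $\Gamma=\Gamma_K$. Homomorphisms and cocycles are continuous. Finite $K$-groups are \'etale and are identified with their groups of $\bar K$-points. The group of roots of unity of $F$ is $\mu(F)$.

We write $\Gamma_v$ for a decomposition group at a place $v$. A \emph{Frobenius at} a finite place $v$ is an element of some decomposition group above $v$ which induces the Frobenius automorphism on the residue field. When one has been chosen, $\Gamma_v$ denotes that decomposition group. Chebotarev's theorem says that every nonempty open subset of $\Gamma$ contains Frobenius elements at infinitely many places.

Let $A$ be a finite $\Gamma$-module of order prime to the characteristic, and $A^*=\Hom(A,\bar K^\times)$. We write $\Sha^i(K,A)\subset H^i(K,A)$ for the classes that are locally trivial everywhere, and $H^1_T(A)\subset H^1(K,A)$ for those unramified outside $T$. Poitou--Tate duality (\cite[I \S4]{Mil}, \cite[VIII \S6]{NSW}) is used in the following two forms.
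\begin{itemize}
\item[(D1)] The groups $\Sha^2(K,A)$ and $\Sha^1(K,A^*)$ are dual.
\item[(D2)] Let $T$ be a finite nonempty set of places containing the archimedean ones, those dividing $|A|$ and those where $A$ is ramified. Then $H^1_T(A)$ and $H^1_T(A^*)$ are finite. Their images in $\bigoplus_{v\in T}H^1(K_v,A)$ and $\bigoplus_{v\in T}H^1(K_v,A^*)$ are exact annihilators for the perfect pairing $\sum_{v\in T}\langle\ ,\ \rangle_v$ given by local duality.
\end{itemize}

\section{Preliminaries}\label{prelim}

We begin with the local conditions.

\begin{defi}
Let $v$ be a finite place. A class in $H^1(K_v,G)$ is \emph{cyclic}, \emph{unramified} or \emph{totally ramified} if it becomes trivial over a finite extension of $K_v$ with that property. It is \emph{ramified} if no unramified extension trivializes it.
\end{defi}

\begin{lem}\label{local}
Let $v$ be a finite place of residue characteristic prime to $n$, with $\mu_n\subset K_v$, and let $\sigma$ be a Frobenius at $v$. Let $G$ be a finite group of exponent dividing $n$, let $H$ be a quotient of $G$, and let $f:\Gamma_v\to H$ be a homomorphism with $f(\sigma)=1$. Then $f$ cuts out a cyclic totally ramified extension, and $f$ lifts to a homomorphism $\Gamma_v\to G$ killing $\sigma$.
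\end{lem}

\begin{proof}
The map $f$ factors through the tame quotient of $\Gamma_v$. This profinite group is generated by $\sigma$ and a generator $\tau$ of tame inertia, with the single relation
\begin{equation}\label{tame}
\sigma\tau\sigma^{-1}=\tau^q,
\end{equation}
where $q$ is the order of the residue field \cite[7.5.3]{NSW}. So $f(\tau)$ generates the image of $f$, which gives the first assertion. Since $q\equiv1\pmod n$, we may send $\sigma$ to $1$ and $\tau$ to any preimage of $f(\tau)$ in $G$.
\end{proof}

For the rest of this section, $m$ is a positive integer prime to the characteristic, $\ell$ is a prime factor of $m$, and $F/K$ is a finite Galois extension such that
\[\mu_\ell\not\subset F.\]
This forces $\ell$ to be odd. The condition is preserved by extensions of $F$ of $\ell$-power degree, since $[F(\mu_\ell):F]$ divides $\ell-1$. We put $M=F(\mu_m)$, and we let $A$ be a $\Gal(F/K)$-module of $\ell$-power order killed by $m$.

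We shall often evaluate classes at elements of $\Gamma$. If $x\in H^1(K,B)$ and $s\in\Gamma$ acts trivially on the module $B$, then $x(s)\in B$ does not depend on the cocycle representing $x$. It is additive in $s$, and $x(gsg^{-1})=g\,x(s)$ for $g\in\Gamma$. In particular, if $\Gamma_M$ acts trivially on $B$, then $x(\Gamma_M)$ is a submodule of $B$.

\begin{lem}\label{sha}
If $z\in H^1(K,A^*)$ and $z(\Gamma_M)=0$, then $z=0$. Moreover $\Sha^2(K,A)=0$.
\end{lem}

\begin{proof}
We use the usual argument with a central element (Sah's lemma). The class $z$ comes from a cocycle on $\Gal(M/K)$. This group embeds in $\Gal(F/K)\times(\Z/m)^\times$, so its subgroup $\Gal(M/F)$ is central. Choose $\theta\in\Gal(M/F)$ acting nontrivially on $\mu_\ell$. It acts on $A^*$ as an integer $c\not\equiv1\pmod\ell$. The equality $z(\theta g)=z(g\theta)$ reads $(c-1)z(g)=(g-1)z(\theta)$, so $z$ is a coboundary.

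An element of $\Sha^1(K,A^*)$ vanishes at every Frobenius lying in $\Gamma_M$, hence on $\Gamma_M$ by Chebotarev's theorem. So $\Sha^1(K,A^*)=0$, and (D1) applies.
\end{proof}

Assume from now on that $A$ is \emph{simple}. Then $\ell A=0$, and $A^*=\Hom(A,\mu_\ell)$ is simple too. Fix a set $T$ as in (D2) and classes $y_v\in H^1(K_v,A)$ for $v\in T$.

\begin{lem}\label{one}
Let $\gamma\in\Gamma$ act trivially on $A$ and on $\mu_\ell$. There exist a place $w\notin T$ unramified in $M$, a Frobenius $\sigma\in\gamma\Gamma_M$ at $w$, and a class $x\in H^1_{T\cup\{w\}}(A)$ such that $x_v=y_v$ for all $v\in T$.
\end{lem}

\begin{proof}
Let $Y=H^1_T(A^*)$, a finite $\F_\ell$-vector space, and let $\lambda\in Y^\vee$ be the linear form $z\mapsto\sum_{v\in T}\langle y_v,z_v\rangle_v$. Fix $a\neq0$ in $A$ and an isomorphism of groups $\mu_\ell\simeq\F_\ell$. Each $s\in\Gamma$ acting trivially on $A$ and $\mu_\ell$ defines a linear form
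\[e(s)\in Y^\vee,\qquad e(s)(z)=z(s)(a),\]
and $e$ is a continuous homomorphism.

We claim that $e(\Gamma_M)=Y^\vee$. Indeed, suppose that $z\in Y$ is orthogonal to $e(\Gamma_M)$. Every element of the submodule $z(\Gamma_M)\subset A^*$ then vanishes at $a$. This submodule is therefore proper, hence zero, and $z=0$ by Lemma \ref{sha}.

It follows that the open set $\{s\in\gamma\Gamma_M: e(s)=\lambda\}$ is nonempty. By Chebotarev's theorem it contains a Frobenius $\sigma$ at a place $w\notin T$ unramified in $M$.

Put $T'=T\cup\{w\}$ and let $I$ be the image of $H^1_{T'}(A)$ in $\bigoplus_{v\in T'}H^1(K_v,A)$. We must show that $((y_v)_{v\in T},0)$ lies in $I+H^1(K_w,A)$. By (D2), it suffices to show that it is orthogonal to every $z\in H^1_{T'}(A^*)$ with $z_w=0$. Such a $z$ belongs to $Y$ and satisfies $z(\sigma)=0$. The pairing in question is thus $\lambda(z)=z(\sigma)(a)=0$.
\end{proof}

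The lemma gives no control of $x(\sigma)$. But there are only finitely many possible values, and we can prepare for all of them before choosing $w$.

\begin{pro}\label{two}
There exist a set $W$ of at most two places outside $T$, totally split in $M$, and a class in $H^1_{T\cup W}(A)$ which localizes to $y_v$ at each $v\in T$ and vanishes at some Frobenius at each $w\in W$.
\end{pro}

\begin{proof}
We may assume that no class in $H^1_T(A)$ localizes to $(y_v)$, since otherwise $W=\emptyset$ works. Call $(w,\sigma,x)$ a \emph{candidate} if $w\notin T$ is totally split in $M$, $\sigma$ is a Frobenius at $w$, and $x\in H^1_{T\cup\{w\}}(A)$ localizes to $(y_v)$. By our assumption, $x$ is then ramified at $w$. Call $x(\sigma)\in A$ the \emph{defect} of the candidate.

Choose candidates $(w_i,\sigma_i,x_i)$, $1\leq i\leq r$, with distinct places $w_i$ and distinct defects $d_i$, where $r\geq0$ is as large as possible. This can be done because $r\leq|A|$.

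Consider the homomorphism $(x_1,\dots,x_r):\Gamma_F\to A^r$. An inertia group at $w_i$ lies in $\Gamma_M$ and maps to a nonzero subgroup of the $i$-th factor. The image of $\Gamma_M$ is a submodule and $A$ is simple, so this image is all of $A^r$. Choose $\gamma\in\Gamma_M$ with $x_i(\gamma)=-d_i$ for all $i$. The kernel of $\Gamma_F\to A^r$ is normal in $\Gamma$. Its fixed field $F_1$ has $\ell$-power degree over $F$, so $\mu_\ell\not\subset F_1$.

Apply Lemma \ref{one} to $\gamma$, with $F_1$ in place of $F$ and $T\cup\{w_1,\dots,w_r\}$ in place of $T$. At $v\in T$ we prescribe $y_v$. At $w_i$ we prescribe the unramified homomorphism $\Gamma_{w_i}\to A$ sending $\sigma_i$ to $-d_i$. Let $(w,\sigma,x)$ be the result. The place $w$ is unramified in $M$ and $\sigma\in\gamma\Gamma_{F_1(\mu_m)}\subset\Gamma_M$, so $w$ is totally split in $M$. As $x$ is unramified at the $w_i$, we have obtained a candidate at a new place, and
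\[x(\sigma_i)=-d_i,\qquad x_i(\sigma)=x_i(\gamma)=-d_i\qquad\text{for all }i.\]
By the maximality of $r$, its defect $x(\sigma)$ equals $d_j=x_j(\sigma_j)$ for some $j$. Hence $\frac12(x+x_j)$ vanishes at both $\sigma$ and $\sigma_j$. This class and $W=\{w,w_j\}$ have the required properties.
\end{proof}

\section{Weak approximation for solvable stabilizers}\label{AF}

We now prove the main theorem of \cite{LA}.

\begin{thm}\label{main}
Let $G$ be a finite solvable $K$-group of exponent $n$, split by a finite Galois extension $K'/K$. Assume that $n$ is prime to the characteristic and to $|\mu(K')|$. Let $L/K'$ be a finite extension generated by roots of unity and containing $\mu_n$. Let $S$ be a finite set of places containing the archimedean ones and those ramified in $K'$. Denote by $P$ the set of places outside $S$ which do not divide $n$ and are totally split in $L$.

Given $\beta_v\in H^1(K_v,G)$ for $v\in S$, there is a class $\alpha\in H^1(K,G)$ such that:
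\begin{itemize}
\item[(i)] $\alpha_v=\beta_v$ for $v\in S$;
\item[(ii)] for $v\notin S$ the class $\alpha_v$ is cyclic, and if it is ramified then it is totally ramified and $v\in P$.
\end{itemize}
Consequently $G\backslash G'$ satisfies weak approximation for every embedding of $G$ in a semisimple simply connected $K$-group $G'$.
\end{thm}

\begin{rem}
The finiteness of $L$ is implicit in \cite{LA}, and it is necessary. For infinite $L$ the set $P$ is empty, and the statement would fail for $K=\mathbb{Q}$, $G=\Z/3$, $S=\{2,\infty\}$ and $\beta_2\neq0$.
\end{rem}

Keep $K'$, $n$, $L$, $S$ and $P$ as in the theorem, and put $m=|\mu(L)|$, so that $L=K'(\mu_m)$ and $n\mid m$. Let $\Delta=\Gal(K'/K)$. Given a surjection $E\to\Delta$, a \emph{solution} is a homomorphism $\Gamma\to E$ or $\Gamma_v\to E$ lifting the natural map to $\Delta$. A solution is \emph{admissible} at $v\notin S$ if it is unramified at $v$, or if $v\in P$ and it kills a Frobenius at $v$. We prove the theorem in the following form.

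\begin{pro}\label{lift}
Let $1\to G\to E\to\Delta\to1$ be an exact sequence of finite groups, with $G$ solvable of exponent dividing $n$. Given solutions $b_v:\Gamma_v\to E$ for $v\in S$, there is a solution $\rho:\Gamma\to E$ which is $G$-conjugate to $b_v$ on $\Gamma_v$ for each $v\in S$ and admissible at each $v\notin S$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
Take $E=G\rtimes\Delta$. Cocycles $s\mapsto a_s$ with values in $G$ correspond to solutions $s\mapsto(a_s,s|_{K'})$, and cohomology classes correspond to $G$-conjugacy classes of solutions. So Proposition \ref{lift} gives a solution $\rho$ whose class $\alpha$ satisfies (i). For $v\notin S$, the extension of $K_v$ cut out by $\rho|_{\Gamma_v}$ trivializes $\alpha_v$. If this extension is unramified, it is cyclic. Otherwise $v\in P$, so that $\rho(\Gamma_v)\subset G$, and the extension is cyclic and totally ramified by Lemma \ref{local}. This proves (ii). Weak approximation follows from (i), as explained in the introduction.
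\end{proof}

\begin{proof}[Proof of Proposition \ref{lift}]
We use induction on $|G|$, for all $S$ at once. If $G=1$, the natural map $\Gamma\to\Delta$ works. Otherwise let $A$ be a minimal nontrivial normal subgroup of $E$ contained in $G$. Since $G$ is solvable, $A$ is an elementary abelian $\ell$-group for some prime $\ell\mid n$, and it is a simple $E/A$-module. By hypothesis $\mu_\ell\not\subset K'$.

\paragraph*{Step 1: A solution modulo $A$}
By Chebotarev's theorem, we can choose distinct places $v_g\notin S$, indexed by $g\in G$, which are totally split in $K'$ but not in $K'(\mu_\ell)$. Add them to $S$, taking for $b_{v_g}$ the unramified homomorphism that sends Frobenius to $g$. Since the $b_{v_g}$ are unramified and $P$ can only shrink, it suffices to treat this larger set $S$.

The induction hypothesis, applied to $E/A$ and the images of the $b_v$, gives a solution $\bar\rho:\Gamma\to E/A$. The subgroup $\bar\rho(\Gamma_{K'})$ meets every conjugacy class of $G/A$. A finite group is not the union of the conjugates of a proper subgroup, so $\bar\rho(\Gamma_{K'})=G/A$ and $\bar\rho$ is surjective. Thus $\bar\rho$ makes $A$ a simple $\Gamma$-module. Let $K''$ be the fixed field of $\ker\bar\rho$. The place $v_g$ with $g=1$ is totally split in $K''$, so $\mu_\ell\not\subset K''$.

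\paragraph*{Step 2: Lifting to $E$}
At every place $v$ we choose a lift $\rho_v:\Gamma_v\to E$ of $\bar\rho|_{\Gamma_v}$. For $v\in S$ we take a $G$-conjugate of $b_v$. If $v\notin S$ and $\bar\rho$ is unramified at $v$, we take an unramified lift, obtained by lifting the image of Frobenius. The remaining places lie in $P$, and there Lemma \ref{local} gives a lift which kills a Frobenius. So $\rho_v$ is admissible for all $v\notin S$.

The pullback of $E\to E/A$ by $\bar\rho$ is an extension of $\Gamma$ by $A$ which splits over every $\Gamma_v$. Its class lies in $\Sha^2(K,A)$, which is zero by Lemma \ref{sha} applied to $K''$. Hence $\bar\rho$ lifts to a homomorphism $\rho_0:\Gamma\to E$. Let $F$ be the fixed field of $\ker\rho_0$. The group $\Gal(F/K'')$ embeds in $A$, so $\mu_\ell\not\subset F$.

\paragraph*{Step 3: Adjusting the lift}
Let $T$ consist of $S$, the places dividing $n$ and the places ramified in $F$. For $v\in T$, write $\rho_v(s)=y_v(s)\rho_0(s)$, where $y_v:\Gamma_v\to A$ is a cocycle. Proposition \ref{two}, applied to the classes of the $y_v$, gives a set $W$ and a global class, which we represent by a cocycle $x$. Then
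\[\rho(s)=x(s)\rho_0(s)\]
is a solution, and we check it place by place.
\begin{itemize}
\item If $v\in T$, then $x|_{\Gamma_v}$ is cohomologous to $y_v$, so $\rho|_{\Gamma_v}$ is $A$-conjugate to $\rho_v$. It is therefore $G$-conjugate to $b_v$ if $v\in S$, and admissible otherwise.
\item If $v\in W$, then $v$ lies outside $T$ and is totally split in $F(\mu_m)\supset L$. So $v\in P$ and $\rho_0(\Gamma_v)=1$. Since $x$ kills a Frobenius at $v$, so does $\rho$.
\item At every other place $x$ and $\rho_0$ are trivial on inertia, hence so is $\rho$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
Outside $S$, the solution $\rho$ ramifies only in $W$ and where $\bar\rho$ ramifies. So it ramifies at no more than $2c$ places outside $S$, where $c$ is the length of a maximal chain of normal subgroups of $E$ from $1$ to $G$. In comparison, the bound of Jarden and Ramiharimanana \cite{JR} on new ramified places is the number of prime factors of $|G|$, counted with multiplicity.
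\end{rem}

\section{The Hasse principle for solvable stabilizers}\label{PH}

Let $X$ be a right homogeneous space of $G'$ over $K$, and let $\bar x\in X(\bar K)$ have finite \'etale stabilizer $G$. As in \cite{Spr}, the group
\[\mathcal E=\{(g,s)\in G'(\bar K)\rtimes\Gamma:\ {}^s\bar x=\bar xg\}\]
is a profinite extension of $\Gamma$ by $G$. Let $K'$ be the field cut out by the resulting map $\Gamma\to\mathrm{Out}(G)$. In \cite[\S4]{LA}, the next theorem is deduced from Neukirch's Main Theorem followed by Theorem \ref{main}. We use the same reduction to the centre of $G$, for which one application of Proposition \ref{lift} is enough.

\begin{thm}
Assume that $G$ is solvable, of exponent $n$ prime to the characteristic and to $|\mu(K')|$. If $X(K_v)\neq\emptyset$ for every $v$, then $X(K)\neq\emptyset$.
\end{thm}

\begin{proof}
We first show that $\mathcal E\to\Gamma$ has a section. Dividing $\mathcal E$ by an open normal subgroup that meets $G$ trivially, we write $\mathcal E=E_1\times_{\Delta_1}\Gamma$, where $E_1$ is an extension of a finite group $\Delta_1=\Gal(K_1/K)$ by $G$. Let $Z$ be the centre of $G$, and let $E$ be the image of $E_1$ in $\mathrm{Aut}(G)$. Then $E$ is an extension of $\Delta=\Gal(K'/K)$ by $G/Z$, and $E_1/Z=E\times_\Delta\Delta_1$.

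A $K_v$-point of $X$ has the form $\bar xh^{-1}$ with $h\in G'(\bar K_v)$. It gives the section $s\mapsto(h^{-1}\,{}^sh,s)$ of $\mathcal E$ over $\Gamma_v$, and hence a homomorphism $b_v:\Gamma_v\to E_1$. Let $S$ consist of the archimedean places and those ramified in $K_1$. Apply Proposition \ref{lift} to $E$ and the images of the $b_v$, with $L=K'(\mu_n)$. The solution $\rho$, together with $\Gamma\to\Delta_1$, defines $\rho_1:\Gamma\to E_1/Z$.

The map $\rho_1$ lifts to $E_1$ on every $\Gamma_v$. For $v\in S$ a conjugate of $b_v$ is a lift, and where $\rho_1$ is unramified we lift the image of Frobenius. At the remaining places we have $v\in P$, the map $\rho_1$ is tame, and $\rho(\sigma)=1$ for a Frobenius $\sigma$. Any lift of $\rho_1(\sigma)$ then centralizes $G$, while any lift of $\rho_1(\tau)$ lies in $G$. These two lifts satisfy \eqref{tame}, because $n\mid q-1$. The obstruction to a global lift therefore lies in $\Sha^2(K,Z)$. This group is zero by Lemma \ref{sha}, applied with $F=K'$ to the primary components of $Z$. So $\mathcal E$ has a section $s\mapsto(g_s,s)$.

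If $K$ has a real place $v$, then $|G|$ is odd, and all sections over $\Gamma_v$ are $G$-conjugate by Sylow's theorem. Comparing with the section given by a $K_v$-point, we see that the cocycle $(g_s)$ is trivial in $H^1(K_v,G')$. By the Hasse principle for $G'$ recalled in the introduction, $g_s=h^{-1}\,{}^sh$ for some $h\in G'(\bar K)$. The point $\bar xh^{-1}$ is then fixed by $\Gamma$.
\end{proof}

\end{document}
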